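\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\G}{\Gamma}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calV}{\mathcal V}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title{Odd extensions of regular polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k$ other than $3$ and $5$, we determine which regular abstract $n$-polytopes $\calP$ are the facets of a regular $(n+1)$-polytope with $k$ facets around each $(n-2)$-face. Such an extension was known to exist whenever $k$ is even. We show that for odd $k\ge 7$, it exists if and only if $\calP$ is \emph{untwisted}, meaning that a reflection exchanging two adjacent facets of $\calP$ fixes every face that they share. If $\calP$ is finite, then the extension can be taken to be finite. The $11$-cell shows that the criterion fails for both $k=3$ and $k=5$. More generally, given regular polytopes $\calP$ and $\calQ$ and $k\ne3,5$, we decide when there is a regular polytope with faces $\calP$, co-faces $\calQ$, and Schl\"afli entry $k$ between them, and we again obtain a finite one when $\calP$ and $\calQ$ are finite.
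\end{abstract}

\section{Introduction}

Take a regular abstract $n$-polytope $\calP$ and an integer $k\ge2$. Can copies of $\calP$ be assembled into a regular $(n+1)$-polytope, with $k$ of them around each $(n-2)$-face? If $\calP$ is finite, can we manage with finitely many copies?

This extension problem goes back to the early 1980s; see \cite[Sec.~4]{problems} for its place in the theory. Danzer \cite{danzer} gave a construction with $k=4$, Schulte \cite{schulte} gave one with $k=6$, and Pellicer \cite{pellicer} showed that every even $k$ is possible. Cunningham \cite{flat} asked how few copies are needed. He built extensions with only $k$ facets when $k$ is even and $\calP$ is facet-bipartite, and observed that his method does not apply to odd $k$. Odd values really are different: Hartley \cite{hartley} proved that no odd $k$ works for a hemicube. As far as we know, no criterion for existence was known for any odd $k$.

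We will solve the problem for every odd $k\ge7$. Call $\calP$ \emph{untwisted} if each reflection that exchanges two adjacent facets fixes all of their common faces. This holds, for instance, whenever $\calP$ is a lattice. If $\calP$ is untwisted, then it has a regular extension for every $k\ge6$, and a finite one if $\calP$ is finite. Otherwise it has no extension for any odd $k$, not even an infinite or non-regular one. The two remaining values are true exceptions, since the $11$-cell is untwisted and has a regular extension precisely when $k\ne3,5$. In the spirit of the flat amalgamations of \cite{flat}, we prove all of the positive results in a two-sided form, where the co-faces are prescribed as well.

For odd $k$, our methods come from geometric group theory. Non-positively curved complexes of groups \cite{stallings,bh} show that the obvious presentation does not collapse; they have been used in a similar way to build polygonal complexes with a given link \cite{bb}. Small cancellation theory then gives the intersection condition, and theorems of Wise \cite{wise} and Agol \cite{agol} lead to finite quotients.

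Section~\ref{s:background} recalls what we need about polytopes. In Section~\ref{s:ext} we state the main result (Theorem~\ref{main}), find the obstruction for odd $k$, and deal with even $k$. Section~\ref{s:odd} contains the construction for odd $k$, and Section~\ref{s:small} treats the $11$-cell. We close with some questions in Section~\ref{s:end}.

\section{Polytopes and their groups}\label{s:background}

We write $[i,j]$ for $\{i,\ldots,j\}$, which is empty if $i>j$. We identify a polytope with its flag graph. Thus an \emph{$n$-polytope} is a connected simple graph, whose nodes are called \emph{flags} and whose edges have colors in $[0,n-1]$, with the following properties (see \cite{poly-mani}).
\begin{enumerate}
\item Each flag $\Phi$ meets exactly one edge of each color $i$. Its other end is denoted $\Phi^i$.
\item If $|i-j|>1$, then the edges of colors $i$ and $j$ form $4$-cycles.
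\item (\emph{Path Intersection Property}) If two flags are joined by a path with colors in $[0,j]$ and by a path with colors in $[i,n-1]$, then they are joined by a path with colors in $[i,j]$.
\end{enumerate}
The \emph{$i$-faces} are the components that remain when color $i$ is deleted, and two faces are \emph{incident} if they intersect. The $0$-faces are \emph{vertices} and the $(n-1)$-faces are \emph{facets}. Reversing the order of the colors gives the \emph{dual} $\calP^*$.

Automorphisms preserve colors, and in this paper they act on the left. A polytope $\calP$ is \emph{regular} if its automorphism group is transitive on flags. In that case, fix a base flag $\Phi$, and let $\rho_i$ be the automorphism that exchanges $\Phi$ and $\Phi^i$. For a group $\G$ with generators $\rho_0,\ldots,\rho_{n-1}$ and a set $I$ of colors, we put $\G_I=\gen{\rho_i : i\in I}$. The automorphism groups of regular polytopes are exactly the \emph{string C-groups}: the $\rho_i$ are involutions, $\rho_i$ and $\rho_j$ commute when $|i-j|>1$, and $\G_I\cap\G_J=\G_{I\cap J}$ for all $I$ and $J$ \cite[Sec.~2E]{arp}. By \cite[Prop.~2E16]{arp} and induction, the last condition follows from
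\begin{equation}\label{IC}
\G_{[i,j-1]}\cap\G_{[i+1,j]}=\G_{[i+1,j-1]}\qquad\text{for all } i<j .
\end{equation}

\section{Extensions and amalgamations}\label{s:ext}

Throughout, $\calP$ is an $n$-polytope and $\calQ$ is an $m$-polytope, with $n,m\ge1$. We shift the colors of $\calQ$ so that they lie in $[n,n+m-1]$.

\begin{definition}
An $(n+m)$-polytope has \emph{type} $\{\calP,k,\calQ\}$ if its components with colors $[0,n-1]$ are isomorphic to $\calP$, its components with colors $[n,n+m-1]$ are isomorphic to $\calQ$, and its components with colors $n-1$ and $n$ are $2k$-cycles. When $m=1$, we call it a \emph{$k$-extension} of $\calP$.
\end{definition}

So a $k$-extension has facets isomorphic to $\calP$, with $k$ of them around each $(n-2)$-face. In other words, the last entry of its Schl\"afli symbol is $k$.

\begin{definition}
A regular $n$-polytope is \emph{untwisted} if, for each flag $\Psi$, the automorphism that exchanges $\Psi$ and $\Psi^{n-1}$ fixes every face that is incident to both the facet of $\Psi$ and the facet of $\Psi^{n-1}$.
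\end{definition}

By regularity, it is enough to check a single flag $\Psi$. Here is the main result.

\begin{theorem}\label{main}
Let $\calP$ and $\calQ$ be regular polytopes, and let $k\ge2$ with $k\ne3,5$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a polytope of type $\{\calP,k,\calQ\}$.
\item[(b)] There is a regular polytope of type $\{\calP,k,\calQ\}$.
\item[(c)] Either $k$ is even, or both $\calP$ and $\calQ^*$ are untwisted.
\end{enumerate}
If $\calP$ and $\calQ$ are finite, then the polytope in (b) can be taken to be finite.
\end{theorem}

The $1$-polytope is untwisted, so the case $m=1$ gives the following.

\begin{corollary}\label{cor}
If a finite regular polytope is untwisted, then it has a finite regular $k$-extension for every $k\ge6$. If it is not untwisted, then it has no $k$-extension for any odd $k$.
\end{corollary}

\subsection{An obstruction for odd $k$}

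Let us first express the definition in terms of the group. Suppose that $\calP$ is regular, with group $G=\gen{\rho_0,\ldots,\rho_{n-1}}$, and put
\[
b=\rho_{n-1},\qquad F=\gen{\rho_0,\ldots,\rho_{n-2}},\qquad H=F\cap bFb,\qquad G_i=\gen{\rho_i,\ldots,\rho_{n-1}} .
\]

\begin{lemma}\label{algebraic}
The polytope $\calP$ is untwisted if and only if, for all $i\in[0,n-1]$ and $x\in F$,
\[ xb\in G_iF \quad\Longrightarrow\quad xbx^{-1}\in G_i . \]
In that case, $b$ commutes with every element of $H$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial, so let $i\ge1$. Let $\Phi_j$ be the $j$-face of the base flag $\Phi$, and let $f=\Phi_{n-1}$. Then $F$ is the stabilizer of $f$, the group $G_i$ is the stabilizer of the chain $\Phi_0,\ldots,\Phi_{i-1}$, and $G_if$ is the set of facets incident to $\Phi_{i-1}$. For $x\in F$, the automorphism $xbx^{-1}$ exchanges $x\Phi$ and $(x\Phi)^{n-1}$, whose facets are $f$ and $xbf$. If $xb\in G_iF$, then $\Phi_0,\ldots,\Phi_{i-1}$ are incident to both of these facets. So if $\calP$ is untwisted, then $xbx^{-1}\in G_i$.

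Conversely, consider an $(i-1)$-face that is incident to the facets of both $\Psi$ and $\Psi^{n-1}$. After applying an automorphism, we may assume that this face is $\Phi_{i-1}$ and that the facet of $\Psi$ is $f$. Then $\Psi=x\Phi$ with $x\in F$ and $xb\in G_iF$, and the displayed condition says that $xbx^{-1}$ fixes the face.

Finally, if $x\in H$, then $xb\in bF$. Taking $i=n-1$ gives $xbx^{-1}=b$.
\end{proof}

The source of the obstruction is that a dihedral group of order $2k$, with $k$ odd, is generated by any one of its standard generators together with its conjugate by the other.

\begin{proposition}\label{necessary}
Suppose that $\calP$ is regular and $k$ is odd. If there is a polytope $\calR$ of type $\{\calP,k,\calQ\}$, then $\calP$ is untwisted.
\end{proposition}

\begin{proof}
Let $r_i$ be the permutation $\Psi\mapsto\Psi^i$ of the flags of $\calR$. Every component with colors $[0,n-1]$ is a copy of the regular polytope $\calP$. So $\rho_i\mapsto r_i$ identifies $G$ with $\gen{r_0,\ldots,r_{n-1}}$, and this group acts freely on the flags. The permutation $c=r_n$ commutes with $F$ and satisfies $(bc)^k=1$.

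Suppose that $g=xby\in G_i$ with $x,y\in F$, and put $b'=xbx^{-1}$. Then $gcg^{-1}=b'cb'$, and so $(b'c)^2\in\gen{G_i,c}$. But $b'c$ is conjugate to $bc$ and thus has odd order. Therefore $b'\in\gen{G_i,c}$. It follows that any flag $\Psi$ is joined to $b'\Psi$ by a path with colors in $[i,n]$, and also by a path with colors in $[0,n-1]$. By the Path Intersection Property, $b'\Psi\in G_i\Psi$. Since $G$ acts freely, $b'\in G_i$, and Lemma~\ref{algebraic} applies.
\end{proof}

By duality, if $\calQ$ is regular, then $\calQ^*$ must be untwisted too. The weaker fact that $b$ must centralize $H$ is essentially Curtis's lemma from the theory of symmetric generation \cite{curtis-book}.

\begin{example}
Every regular polytope that is a lattice is untwisted. Indeed, the common faces of two adjacent facets all lie in their common $(n-2)$-face, and the reflection fixes every face of that $(n-2)$-face.
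\end{example}

\begin{example}
In a hemicube of rank at least $3$, every facet contains every vertex, and $\rho_{n-1}$ moves some vertex. So we recover Hartley's theorem that it has no $k$-extension with $k$ odd.
\end{example}

\begin{example}
The polyhedron $\{5,5\}_3$ has group $A_5$, six vertices and six pentagonal facets. Two facets share exactly one edge, so $b$ centralizes $H$. However, they share four vertices, and $b$ fixes only two vertices. So $\{5,5\}_3$ has no $k$-extension with $k$ odd.
\end{example}

\subsection{Even values of $k$}

For even $k$ there is a direct construction, and it does not require any symmetry. When $m=1$, it is essentially Pellicer's construction \cite{pellicer}; see also \cite{cayley}.

Let $k=2s$. Write $\calF$ for the set of facets of $\calP$ and $\calV$ for the set of vertices of $\calQ$. Let $f(\Phi)$ be the facet of a flag $\Phi$ of $\calP$, and let $v(\Psi)$ be the vertex of a flag $\Psi$ of $\calQ$. Let $M$ be the group of finitely supported $\calF\times\calV$ matrices over $\mathbb Z/s\mathbb Z$, with standard generators $f\otimes v$. We define a graph on the triples $(\Phi,\Psi,z)$, where $z\in M$, by
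\[
(\Phi,\Psi,z)^i=\begin{cases}
(\Phi^i,\Psi,z) & \text{if } i\le n-2,\\
\big(\Phi^{n-1},\Psi,\;z+(f(\Phi^{n-1})-f(\Phi))\otimes v(\Psi)\big) & \text{if } i=n-1,\\
(\Phi,\Psi^i,z) & \text{if } i\ge n.
\end{cases}
\]
Let $\calR$ be one of its components.

\begin{theorem}\label{even}
The graph $\calR$ is a polytope of type $\{\calP,2s,\calQ\}$. It is finite if $\calP$ and $\calQ$ are finite, and regular if $\calP$ and $\calQ$ are regular.
\end{theorem}

\begin{proof}
Colors less than $n-2$ or greater than $n$ do not change $f(\Phi)$, $f(\Phi^{n-1})$ or $v(\Psi)$, so they commute with color $n-1$. The other required commutations are clear. Along a path with colors in $[0,n-1]$, the matrix $z-f(\Phi)\otimes v(\Psi)$ is constant, so those components are copies of $\calP$. The components with colors at least $n$ are clearly copies of $\calQ$. Following the colors $n-1,n,n-1,n$ restores $(\Phi,\Psi)$ and adds the matrix
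\begin{equation}\label{square}
(f(\Phi^{n-1})-f(\Phi))\otimes(v(\Psi)-v(\Psi^n)),
\end{equation}
which has order $s$. So these two colors form cycles of length $4s$.

Now suppose that $(\Phi,\Psi,z)$ is joined to $(\Phi',\Psi',z')$ by a path $\alpha$ with colors at most $j$ and by a path $\beta$ with colors at least $i$. If $j\le n-1$, then the two flags lie in one copy of $\calP$, and we may apply the Path Intersection Property of $\calP$ to the projections of $\alpha$ and $\beta$. The case $i\ge n$ is similar.

So assume that $i\le n-1$ and $j\ge n$. Projecting $\beta$ to $\calP$ and $\alpha$ to $\calQ$, and following one projection after the other, gives a path $\gamma$ with colors in $[i,j]$ from $(\Phi,\Psi,z)$ to some $(\Phi',\Psi',z'')$. Let $\calF_0$ consist of the facets reached from $\Phi$ using colors $[i,n-1]$, and let $\calV_0$ consist of the vertices reached from $\Psi$ using colors $[n,j]$. A path that restores the first two coordinates adds a matrix whose rows and columns all sum to zero. Comparing $\gamma$ with $\beta$ shows that $z'-z''$ is supported on the rows in $\calF_0$, and comparing $\gamma$ with $\alpha$ shows that it is supported on the columns in $\calV_0$. Hence $z'-z''$ is a sum of matrices $(f_1-f_2)\otimes(v_1-v_2)$ with $f_1,f_2\in\calF_0$ and $v_1,v_2\in\calV_0$. By telescoping, it is a sum of matrices \eqref{square} attached to pairs of flags that can be reached from $(\Phi',\Psi')$ using colors $[i,j]$. We can add each of these by walking to that pair, following $n-1,n,n-1,n$, and walking back. This proves the Path Intersection Property.

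Finiteness is clear. Automorphisms of $\calP$ and $\calQ$ act on the whole graph (permuting the rows and columns of $z$), and so does $M$, by translation. If $\calP$ and $\calQ$ are regular, then together these are transitive on triples, and so $\calR$ is regular.
\end{proof}

\section{Odd values of $k$}\label{s:odd}

In this section, $k\ge7$, and $\calP$ and $\calQ$ are regular, with $\calP$ and $\calQ^*$ untwisted. We keep the notation $G$, $b$, $F$, $H$, $G_i$. Dually, let $G'=\gen{\rho_n,\ldots,\rho_{n+m-1}}$ be the group of $\calQ$, and put
\[
c=\rho_n,\qquad F'=\gen{\rho_{n+1},\ldots,\rho_{n+m-1}},\qquad H'=F'\cap cF'c,\qquad G'_j=\gen{\rho_n,\ldots,\rho_j}.
\]
By Lemma~\ref{algebraic}, $b$ centralizes $H$ and $c$ centralizes $H'$. Let
\[
A=G\times F',\qquad B=F\times G',\qquad E=F\times F',\qquad D=H\times D_k\times H',
\]
where $D_k=\gen{b,c}$ is dihedral of order $2k$. The amalgamated product $\Lambda=A*_EB$ is generated by $G$ and $G'$, subject only to the commutation relations of a string group. We define
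\[
\G=\Lambda/K,\qquad\text{where $K$ is the normal closure of $r=(bc)^k$.}
\]
The group of any regular polytope of type $\{\calP,k,\calQ\}$ is a quotient of $\G$. We will show that $\G$ is itself such a group, and then find finite quotients that still are.

\subsection{The universal group}

Our first task is to show that nothing collapses in $\G$. We use the following theorem \cite[Thm.~II.12.28]{bh}. Suppose that we are given a simple complex of groups over a finite, simply connected complex of Euclidean polygons. If, in the local development at each vertex, every cycle in the link has length at least $2\pi$, then each local group embeds in the direct limit. The complex below is an instance of Gromov's idea of folding relators together along their overlaps; compare \cite{martin}.

\begin{proposition}\label{embed}
The natural maps from $A$, $B$ and $D$ to $\G$ are injective.
\end{proposition}

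\begin{proof}
Take a Euclidean kite $OUXU'$ with angles $\pi/6$, $\pi/2$, $5\pi/6$, $\pi/2$, in that order. Along $UX$, attach a triangle $UVX$ with angles $\pi/2$, $\pi/3$, $\pi/6$ at $U$, $V$, $X$. Attach a congruent triangle $U'V'X$ along $U'X$. The result is a disc. Put $H_b=H\times\gen b$ and $H'_c=\gen c\times H'$, and assign groups to the cells as follows.
\[
\begin{array}{l|l@{\qquad\quad}l|l}
\text{kite} & H\times H' & X,\ VX,\ V'X & F\times F'\\
UVX,\ UX & H\times F' & U'V'X,\ U'X & F\times H'\\
OU & H_b\times H' & OU' & H\times H'_c\\
U,\ UV & H_b\times F' & U',\ U'V' & F\times H'_c\\
V & A & V' & B\\
O & D &
\end{array}
\]
The group of each cell is contained in the groups of the cells on its boundary, so this is a simple complex of groups. Its direct limit is $\G$, since all of the relations of $D$ hold in $\G$. The link at a vertex is the coset graph of the groups of the incident edges and polygons. We check each one, up to the symmetry that exchanges primed and unprimed letters.

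At $O$, the link is a $2k$-cycle with edges of length $\pi/6$, and $k\ge6$.

At $V$, the link has vertex set $G/F\sqcup G/H_b$ and edge set $G/H$. Since $H_b$ is the stabilizer of the unordered pair $\{F,bF\}$, this is the barycentric subdivision of a simple graph on $G/F$. So every cycle has at least six edges, each of length $\pi/3$.

At $U$, the link is a complete bipartite graph with edges of length $\pi/2$. One part consists of the two vertices that come from $UX$. The other consists of one vertex from $UV$ and $[F':H']$ vertices from $OU$.

At $X$, the link is the complete bipartite graph between $F/H$ and $F'/H'$, with \emph{long} edges of length $5\pi/6$, together with two extra vertices. One of these is joined to all of $F/H$ and the other to all of $F'/H'$, by \emph{short} edges of length $\pi/6$. A cycle that avoids both extra vertices has at least four long edges. Any other cycle has at least two short edges and at least two long edges. In either case its length is at least $2\pi$.
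\end{proof}

\subsection{The intersection condition}

Let $T$ be the Bass--Serre tree of $\Lambda$. It has a base edge $e$ with stabilizer $E$, whose endpoints $v$ and $v'$ have stabilizers $A$ and $B$. The subgroup $\gen{b,c}$ of $\Lambda$ is infinite dihedral, and its translates of $e$ form a bi-infinite path $\ell_0$. The element $r$ shifts $\ell_0$ by $2k$ edges. We will call the translates $g\ell_0$, for $g\in\Lambda$, the \emph{lines} of $T$.

\begin{lemma}\label{lines}
\begin{enumerate}
\item[(a)] The lines through $e$ are the lines $xx'\ell_0$ with $x\in F$ and $x'\in F'$. On such a line, the two edges next to $e$ are $xbe$ and $x'ce$.
\item[(b)] Two distinct lines share at most two edges.
\item[(c)] The stabilizer of $\ell_0$ is $H\times\gen{b,c}\times H'$, and it meets $K$ in $\gen r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gen{b,c}$ is transitive on the edges of $\ell_0$, every line through $e$ is a translate of $\ell_0$ by an element $xx'$ of $E$. Now $x'$ commutes with $b$ and $x$ commutes with $c$, which gives (a).

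If $xbe=be$ and $x'ce=ce$, then $x\in H$ and $x'\in H'$. In that case $xx'$ commutes with $b$ and $c$, and so it fixes every edge of $\ell_0$. This proves (b), because if two lines share three edges, then we may translate so that one line is $\ell_0$ and $e$ is the middle one of three consecutive shared edges. It also identifies the stabilizer of $\ell_0$. The last assertion holds because $D$ embeds in $\G$.
\end{proof}

By (c), each line $\ell=g\ell_0$ determines an element $r_\ell=grg^{-1}$, up to inversion. By Proposition~\ref{embed}, $K$ acts freely on $T$, so $K\backslash T$ is a graph with fundamental group $K$. Form a complex $Z$ by attaching to this graph one $2k$-gon $\gen{r_\ell}\backslash\ell$ for each $K$-orbit of lines. Then $\G$ acts on $Z$, and $Z$ is simply connected because the elements $r_\ell$ generate $K$.

Recall that a \emph{piece} is a path that lies on the boundary of a $2$-cell in two essentially different ways. A piece of $Z$ lifts to a path in $T$ that lies on two distinct lines, and so it has at most two edges. Since $2<2k/6$, \emph{the complex $Z$ satisfies the small cancellation condition $C'(1/6)$}.

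We can now use the following form of Greendlinger's lemma \cite[Thm.~9.4]{mw}. A reduced disc diagram in a $C'(1/6)$ complex is a single vertex, or a single $2$-cell, or a ladder with a spur or shell at each end, or else it has at least three spurs or shells. Here a \emph{spur} is a vertex of degree $1$. A \emph{shell} is a $2$-cell bounded by an \emph{outer path}, on the boundary of the diagram, and at most three pieces. A \emph{ladder} is a chain of $2$-cells and edges, each meeting only its neighbors in the chain. In $Z$, an outer path has at least $2k-6>k$ edges. Applying this to the image of a segment of $T$, we find:
\begin{equation}\label{green}
\text{if $1\ne\kappa\in K$ and $y$ is a vertex, then $[y,\kappa y]$ shares more than $k$ edges with a line.}
\end{equation}

Let us say that an interval $I=[i,j]$ is \emph{mixed} if it contains both $n-1$ and $n$. For such an interval, put
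\[
A_I=G_i\times(G'_j\cap F'),\qquad B_I=(G_i\cap F)\times G'_j,\qquad E_I=(G_i\cap F)\times(G'_j\cap F').
\]
Then $A_I\cap E=E_I=B_I\cap E$. By the normal form theorem for amalgams, the subgroup $\Lambda_I=\gen{\rho_i,\ldots,\rho_j}$ of $\Lambda$ is $A_I*_{E_I}B_I$, and it meets $A$, $B$ and $E$ in $A_I$, $B_I$ and $E_I$. Moreover, $T_I=\Lambda_Ie$ is a subtree of $T$, whose edges at $v$ and $v'$ are $G_ie$ and $G'_je$, respectively.

\begin{lemma}\label{upstairs}
If $I$ and $J$ are mixed, then $\Lambda_I\cap\Lambda_J=\Lambda_{I\cap J}$.
\end{lemma}

\begin{proof}
The groups $G_i$ are nested, and so are the groups $G'_j$. So every edge of $T_I\cap T_J$ that touches $e$ lies in $T_{I\cap J}$. Translating by $\Lambda_{I\cap J}$, the same is true with any edge of $T_{I\cap J}$ in place of $e$. Since $T_I\cap T_J$ is connected, it equals $T_{I\cap J}$. Thus any element of $\Lambda_I\cap\Lambda_J$ is the product of an element of $\Lambda_{I\cap J}$ and an element of $E_I\cap E_J=E_{I\cap J}$.
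\end{proof}

So far we have only used that $b$ centralizes $H$ and $c$ centralizes $H'$. The next lemma is where we need the full strength of our hypothesis.

\begin{lemma}\label{key}
Let $I$ be mixed. If a line $\ell$ shares at least three edges with $T_I$, then $\ell\subseteq T_I$ and $r_\ell\in\Lambda_I$.
\end{lemma}

\begin{proof}
Let $I=[i,j]$. Translating by $\Lambda_I$, we may assume that $e$ is the middle one of three consecutive shared edges. Write $\ell=xx'\ell_0$ as in Lemma~\ref{lines}. Then $xbe\in G_ie$, which means that $xb\in G_iF$. By Lemma~\ref{algebraic}, the element $b'=xbx^{-1}$ lies in $G_i$. Dually, $c'=x'cx'^{-1}$ lies in $G'_j$. These are the conjugates of $b$ and $c$ by $xx'$. Therefore $\ell=\gen{b',c'}e\subseteq T_I$ and $r_\ell=(b'c')^k\in\Lambda_I$.
\end{proof}

\begin{theorem}\label{universal}
The group $\G$ is a string C-group, and its polytope has type $\{\calP,k,\calQ\}$.
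\end{theorem}

\begin{proof}
By Proposition~\ref{embed}, $G$ and $G'$ embed in $\G$, and $bc$ has order $k$. So we only need to check \eqref{IC}. Put $I=[i,j-1]$ and $J=[i+1,j]$. If $j\le n-1$, or $i\ge n$, or $(i,j)=(n-1,n)$, then \eqref{IC} holds inside $G$, $G'$ or $D$.

Suppose next that $i<n-1$ and $j>n$, so that $I$ and $J$ are both mixed. Given an element of $\G_I\cap\G_J$, choose preimages $u\in\Lambda_I$ and $w\in\Lambda_J$ for which the distance from $uv$ to $wv$ is as small as possible. Assume that $u\ne w$. By \eqref{green}, the segment $[uv,wv]$ shares a path with $t>k$ edges with some line $\ell$. This segment lies in $[v,uv]\cup[v,wv]\subseteq T_I\cup T_J$. So $\ell$ shares at least three edges with one of the two subtrees, say with $T_I$. By Lemma~\ref{key}, $r_\ell\in\Lambda_I$, and so $r_\ell^{\pm1}u$ are also preimages of our element in $\Lambda_I$. For the right choice of sign, replacing $u$ by $r_\ell^{\pm1}u$ reduces the distance by at least $t-|2k-t|>0$. This is a contradiction. Thus $u=w$, and this element lies in $\Lambda_{I\cap J}$ by Lemma~\ref{upstairs}.

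If $i<n-1$ and $j=n$, then $\G_I=G_i$. We repeat the argument with $u\in G_i$, so that $uv=v$ and the whole segment lies in $T_J$. We find that $u=w\in G_i\cap A_J=G_{i+1}$, as required. The remaining case, where $i=n-1$ and $j>n$, is dual to this one.
\end{proof}

\subsection{Finite quotients}

Now let $\calP$ and $\calQ$ be finite. Then $\G$ acts properly and cocompactly on $Z$. We use three results.
\begin{enumerate}
\item A group that acts properly and cocompactly on a simply connected $C'(1/6)$ complex is hyperbolic, and it acts properly and cocompactly on a CAT(0) cube complex (Wise \cite{wise}). Wise phrases this for presentations, but his walls, which join opposite edges of each $2$-cell, are preserved by all automorphisms of the simply connected complex, and the proof takes place in that complex. See also \cite{ms}, where vertex stabilizers are allowed.
\item A hyperbolic group with such an action on a cube complex is virtually special (Agol \cite[Thm.~1.1]{agol}).
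\item A hyperbolic virtually special group is residually finite, and each of its quasiconvex subgroups is \emph{separable}, that is, an intersection of subgroups of finite index (Haglund and Wise \cite{hw}).
\end{enumerate}
So $\G$ is hyperbolic and virtually special. To take advantage of this, we need the following.

\begin{proposition}\label{qc}
For every interval $I$, the subgroup $\G_I$ is quasiconvex in $\G$.
\end{proposition}

\begin{proof}
If $I$ is not mixed, then $\G_I$ is finite. So let $I$ be mixed, and let $z$ be the image of $v$ in $Z$. The image of $T_I$ lies within distance $1$ of the orbit $\G_Iz$. Hence it suffices to show that it contains every geodesic edge path $q$ from $z$ to another point of this orbit.

Call a path in $Z$ \emph{good} if it is the image of a path in $T_I$ that starts at $v$. Choose a good path $p$ with the same endpoints as $q$, and a disc diagram $\Delta$ with boundary $pq^{-1}$, so that $\Delta$ has as few $2$-cells as possible, and then as few edges as possible. In particular, $\Delta$ is reduced.

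The path $p$ cannot follow the boundary of a $2$-cell of $\Delta$ for three consecutive edges. If it did, then the corresponding line $\ell$ would satisfy $\ell\subseteq T_I$ and $r_\ell\in\Lambda_I$, by Lemma~\ref{key}. Rerouting $p$ around the other side of the cell changes its lift by a detour along $\ell$ and translates the rest of the lift by $r_\ell^{\pm1}$. So the new path would be good, with a smaller diagram. Also, $q$ cannot follow the boundary of a $2$-cell for more than $k$ edges, since $q$ is geodesic. Finally, no spur lies in the interior of $p$ (by minimality) or of $q$.

It follows that every spur is an endpoint of $q$, and every shell has an endpoint of $q$ in the interior of its outer path. So there are at most two spurs or shells. Hence $\Delta$ is a vertex, a single $2$-cell, or a ladder with an endpoint of $q$ at each end. In each case, any $2$-cell of $\Delta$ is bounded by a subpath of $p$, a subpath of $q$, and at most two pieces. This gives $2k\le 2+k+4$, which is false. So $\Delta$ has no $2$-cells, and $q$ lies in the image of $p$.
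\end{proof}

This is already enough for extensions. Suppose that $m=1$. By residual finiteness and separability, there is a finite quotient $\varphi$ of $\G$ that is injective on $G\cup D$ and satisfies $\varphi(g)\notin\varphi(\G_{[i+1,n]})$ whenever $g\in G\setminus\G_{[i+1,n]}$. In each instance of \eqref{IC}, the first subgroup lies in $G$, and so \eqref{IC} holds in $\varphi(\G)$. Thus $\varphi(\G)$ is the group of a finite regular $k$-extension of $\calP$, and Corollary~\ref{cor} is proved.

For general $m$, both subgroups in \eqref{IC} may be infinite, and separability is not enough. We use Dehn filling instead. The following lemma may well be known to experts. Its proof follows the height reduction arguments of \cite[App.~A]{agol} and \cite[Sec.~6]{gm}.

\begin{lemma}\label{tame}
Let $\Theta$ be a hyperbolic virtually special group, let $\calS$ be a finite family of quasiconvex subgroups, and let $\Omega\subseteq\Theta$ be finite. Then there is a homomorphism $\varphi$ from $\Theta$ onto a finite group that is injective on $\Omega$ and satisfies $\varphi(S)\cap\varphi(S')=\varphi(S\cap S')$ for all $S,S'\in\calS$.
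\end{lemma}

\begin{proof}
The \emph{height} of $\calS$ is the largest number of distinct cosets $g_iS_i$, with $S_i\in\calS$, such that $\bigcap g_iS_ig_i^{-1}$ is infinite. It is finite, and we use induction on it. If it is $0$, then all members of $\calS$ are finite, and residual finiteness suffices.

Otherwise, we recall the following from \cite[App.~A]{agol} and \cite{gm}. The family $\calS$ induces a finite family $\calC$ of quasiconvex subgroups, relative to which $\Theta$ is hyperbolic and each $S\in\calS$ is relatively quasiconvex. Every infinite intersection $S\cap gCg^{-1}$, with $C\in\calC$, has finite index in $gCg^{-1}$, and there are finitely many such intersections up to conjugacy in $S$. Choose normal subgroups $N_C$ of finite index in the groups $C$, and let $N$ be their normal closure. The map $\pi\colon\Theta\to\Theta/N$ is an \emph{$\calS$-filling} if $gN_Cg^{-1}\le S$ whenever $S\cap gCg^{-1}$ is infinite. A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_C$ avoid a certain finite set of nontrivial elements. The \emph{cusped space} is a $\delta$-hyperbolic graph, with metric $d$, obtained from a Cayley graph of $\Theta$ by attaching a horoball with stabilizer $gCg^{-1}$ to each coset $gC$. We need four facts.
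\begin{enumerate}
\item[(i)] For sufficiently long $\calS$-fillings, $\pi$ is injective on $\Omega$, we have $N\cap C=N_C$, the quotient is hyperbolic, and $\pi(\calS)$ is a family of quasiconvex subgroups of smaller height (\cite[App.~A]{agol}, \cite[Sec.~6]{gm}).
\item[(ii)] There are subgroups $\dot C$ of finite index in the groups $C$ such that $\Theta/N$ is virtually special whenever each $N_C\le\dot C$. This is Wise's Malnormal Special Quotient Theorem (\cite{wise-book}, \cite[Cor.~2.8]{agm}).
\item[(iii)] There is an $R\ge1$ such that, if a geodesic between two elements of $S\in\calS$ reaches depth $R$ in a horoball, then $S$ has infinite intersection with the stabilizer of that horoball \cite[Prop.~A.6]{mmp}.
\item[(iv)] Given $R'$, the following holds for sufficiently long fillings. If $u\ne w$ and $\pi(u)=\pi(w)$, then any geodesic from $u$ to $w$ reaches depth $R'$ in a horoball whose stabilizer contains an element $\kappa\in N$ with $d(u,\kappa w)<d(u,w)$. This is the Greendlinger lemma of \cite[Sec.~6]{gm}.
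\end{enumerate}
Since $\Theta$ is residually finite, we can choose an $\calS$-filling that satisfies (i), (ii) and (iv), with $R'=R+\delta$.

Given an element of $\pi(S)\cap\pi(S')$, choose preimages $u\in S$ and $w\in S'$ with $d(u,w)$ minimal. Suppose that $u\ne w$, and take the horoball and the element $\kappa$ from (iv). The triangle with vertices $1$, $u$, $w$ is $\delta$-slim, so one of the sides $[1,u]$ and $[1,w]$ reaches depth $R$ in this horoball. By (iii), (i) and the definition of an $\calS$-filling, $\kappa\in S$ in the first case and $\kappa\in S'$ in the second. Replacing $u$ by $\kappa^{-1}u$, or $w$ by $\kappa w$, contradicts minimality. So $u=w$, and $\pi(S)\cap\pi(S')=\pi(S\cap S')$. We finish by applying the inductive hypothesis to $\Theta/N$, $\pi(\calS)$ and $\pi(\Omega)$.
\end{proof}

\begin{theorem}\label{finite}
If $\calP$ and $\calQ$ are finite, then there is a finite regular polytope of type $\{\calP,k,\calQ\}$. Moreover, it can be chosen so that the map from $\G$ onto its group is injective on any given finite set.
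\end{theorem}

\begin{proof}
Apply Lemma~\ref{tame} to $\G$, the subgroups $\G_I$ for all intervals $I$, and a finite set that contains $G\cup G'\cup D$. Then $\varphi(\G)$ inherits \eqref{IC} from $\G$, the groups $G$ and $G'$ embed in it, and $\varphi(bc)$ has order $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (b) implies (a), and Proposition~\ref{necessary} and its dual show that (a) implies (c). That (c) implies (b), with a finite polytope when $\calP$ and $\calQ$ are finite, is Theorem~\ref{even} for even $k$, and Theorems~\ref{universal} and~\ref{finite} for odd $k\ge7$.
\end{proof}

\section{The exceptional values}\label{s:small}

Is it really necessary to exclude $3$ and $5$? A single polytope shows that it is. The \emph{$11$-cell} \cite{eleven} is a regular $4$-polytope of type $\{3,5,3\}$, with eleven hemi-icosahedral facets and eleven hemi-dodecahedral vertex-figures. Its group $G\cong L_2(11)$ is doubly transitive on the facets, with $F\cong A_5$ and $H=\gen{\rho_0,\rho_1}\cong S_3$.

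\begin{proposition}
The $11$-cell is untwisted. It has a regular $k$-extension if and only if $k\ne3,5$.
\end{proposition}

\begin{proof}
Each facet has six vertices and each vertex lies in six facets, so two facets share $6\cdot5/10=3$ vertices. These are the vertices of their common triangle. The edges and triangles of a hemi-icosahedron are determined by their vertices, so every common face lies in that triangle and is fixed by the reflection. Thus the $11$-cell is untwisted, and Theorem~\ref{main} covers all $k\ne3,5$.

Suppose that $W=\gen{G,c}$ is the group of a regular $3$-extension, so that $cbc=bcb$. Since $G=F\cup FbF$, we have $cGc\subseteq G\cup GcG$, and hence $W=G\cup GcG$. The group $G\cap cGc$ contains the maximal subgroup $F$ of $G$, and it does not contain $b$, since $c\notin G$. So it equals $F$, and $W$ acts on the twelve cosets of $G$. The element $c$ exchanges $G$ and $cG$. It commutes with $F$, which acts on the other ten cosets as it does on $F/H$. As $H$ is self-normalizing in $F$, the element $c$ fixes all ten. So $c$ acts as a transposition, and so does its conjugate $b$. But $b$ lies in the nonabelian simple group $G$ and must act as an even permutation, a contradiction.

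Now let $k=5$. The element $b$ is the only nontrivial element of $G$ that centralizes $H$, and Curtis \cite{curtis} proved that
\[
\gen{G,c \mid c^2=[c,F]=(bc)^5=1}
\]
is the Janko simple group $J_1$. So a regular $5$-extension would have group $J_1$, of order $2^3\cdot3\cdot5\cdot7\cdot11\cdot19$. The centralizer of an involution in $J_1$ has order $120$ \cite{janko}, and the centralizer of $\rho_0$ contains $\gen{\rho_0}\times\gen{\rho_2,\rho_3,\rho_4}$. So $\gen{\rho_2,\rho_3,\rho_4}$ is the group of the hemi-icosahedron. The vertex-figure of the extension then has hemi-dodecahedral facets and hemi-icosahedral vertex-figures. The universal such polytope is the $57$-cell, whose group is the simple group $L_2(19)$ \cite{fiftyseven}. Hence $L_2(19)$ embeds in $J_1$. This is impossible, since its order is divisible by $9$.
\end{proof}

\section{Conclusions}\label{s:end}

We have seen that a regular polytope has a regular $k$-extension either for no odd $k$ or for all odd $k\ge7$, and that one reflection decides which. In particular, a finite regular polytope with even one odd extension has finite regular $k$-extensions for all $k\ge6$. For $k=3$ and $k=5$, being untwisted is necessary but not sufficient, and we have not found a criterion.

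\begin{problem}
Is there an algorithm that decides whether a finite regular polytope has a regular $5$-extension? What about a regular $3$-extension?
\end{problem}

For even $k$, Theorem~\ref{even} gives an explicit polytope. For odd $k$, our proof gives no useful bound on the size, which brings us back to the question raised in \cite{flat}.

\begin{problem}
Given a finite untwisted polytope and an odd $k\ge7$, construct a finite regular $k$-extension explicitly. How few facets can it have?
\end{problem}

\end{document}
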